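\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\title{An elementary proof of a theorem on two radially distributed values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Bergweiler, Eremenko and Hinkkanen described the disjoint finite systems of
rays along which the zeros and the one-points of an entire function of finite
order can accumulate. We give a short proof of their theorem which needs only
textbook facts about harmonic and holomorphic functions.
\end{abstract}

\section{Introduction}\label{sec1}
Restrictions on the arguments of the zeros and $1$-points of an entire
function have strong consequences for its growth. Two classical results
illustrate this. All rays and sectors below have their vertex at the origin.

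\begin{theorema}
{\rm (A. Edrei \cite{Edr})}
An entire function which takes the values $0$ and $1$ only on finitely many
rays has finite order.
\end{theorema}

Let us call $\{te^{i\theta}\colon t\geq0\}$ a {\em limit ray} of the
$a$-points of $f$ if there are points $z_k\to\infty$ with $f(z_k)=a$ and
$z_k/|z_k|\to e^{i\theta}$. We denote by $A$ the union of $\{0\}$ and the
limit rays of the zeros, and by $B$ the corresponding set for the $1$-points.

\begin{theoremb}
{\rm (M. Biernacki \cite[p.~533]{Bier})}
For a transcendental entire function of finite order, $A$ and $B$ cannot be
two different rays.
\end{theoremb}

Bergweiler, Eremenko and Hinkkanen \cite[Theorem~4]{BEH} extended Theorem~B to
any finite number of rays. This is the main general result of their paper, and
they deduce from it their theorems on two intersecting lines and on three rays.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function of finite order $\rho$ for which
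$A$ and $B$ contain only finitely many rays and $A\cap B=\{0\}$. Let $\omega$
be the largest opening of a component of $\C\setminus(A\cup B)$. Then
\[
\rho=\frac{\pi}{\omega}>\frac12 .
\]
Moreover, for some $m\geq1$ one can select $2m$ rays of $A\cup B$ which cut
the plane into open sectors $S_1,\dots,S_{2m}$, numbered in cyclic order, so
that the following holds.

$(i)$ The even sectors have opening $\pi/\rho$, and no odd sector has a larger
opening.

$(ii)$ For odd $j$ we have $\partial S_j\subset A$ or $\partial S_j\subset B$.

$(iii)$ The even sectors do not meet $A\cup B$.

$(iv)$ An odd sector which meets $A$ has its boundary in $B$, and one which
meets $B$ has its boundary in~$A$.

$(v)$ An odd sector which does not meet $A\cup B$ has opening $\pi/\rho$.
\end{theorem}

In the language of \cite{BEH}, our definition of $A$ and $B$ says exactly that
the zeros are close to $A$, the $1$-points are close to $B$, and the system
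$A\cup B$ is minimal.

The proof in \cite{BEH} studies subharmonic limits, in the sense of
distributions, of rescalings of $\log|f|$ and $\log|f-1|$. It relies on the
theorem of Drasin and Shea \cite{DS} on the orders of P\'olya peaks, with a
separate argument for slowly growing functions. It also uses Azarin's theorem
\cite{Az} on convergence outside small disks, combined with Rouch\'e's
theorem, as well as non-thinness and an estimate of harmonic majorants. The
later work of Bergweiler and Eremenko \cite{BE2} on zeros and $1$-points in
two disjoint sectors again uses subharmonic limits and the Drasin--Shea
theorem. We know of no other proof of Theorem~\ref{thm1}.

The proof given here needs none of these tools. Near every point other than
the origin, one of the two rescaled functions is harmonic, so locally uniform
convergence suffices. A downward induction over the radii $2^n$ shows that
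limits can be taken along any sequence of radii. Evaluating the rescaling of
$\log|f-1|$ at the zeros of $f$ then determines what happens on the two sides
of a ray of $A$, and $(ii)$--$(iv)$ follow at once. The order is computed only
afterwards.

We keep several ideas of \cite{BEH}: the rescaled functions, the three types
of sectors, the use of the explicit form of positive harmonic functions in a
sector, and the use of connectedness to fix the types. The last step in the
proof of Lemma~\ref{le1} is close to an argument in \cite[Section~4]{BE2}.
Lemma~\ref{le3} has a counterpart for normal families with $1$-points exactly
on a line \cite[Theorem~1.3]{BE1}, which is proved by a different method. For
the odd sectors we borrow the device from the classical proof of Carlson's
theorem; see \cite[\S5.8]{Tit}. No result of \cite{BEH,BE1,BE2} is assumed.

Section~\ref{sec2} lists the classical facts that we need, and
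section~\ref{sec3} contains the proof of Theorem~\ref{thm1}.

\section{Preliminary results}\label{sec2}
Besides Picard's theorem, Jensen's formula and the maximum principle, we use
the following three facts.

\medskip
$(a)$ {\em Harnack's theorem} \cite[\S1.3]{Ran}. A sequence of harmonic
functions in a domain which is locally uniformly bounded above has a
subsequence converging locally uniformly to a harmonic function or to
$-\infty$. By a diagonal argument, it is enough that on each relatively
compact subdomain all but finitely many of the functions are harmonic.

\medskip
$(b)$ {\em The Phragm\'en--Lindel\"of theorem} \cite[\S5.6]{Tit}. Let $g$ be
holomorphic in a sector of opening $\alpha<2\pi$ and continuous in its
closure, and let $\log|g(z)|\leq|z|^\sigma$ for large $|z|$, where
$\sigma<\pi/\alpha$. If $|g|\leq K$ on the boundary, then $|g|\leq K$ in the
sector.

\medskip
$(c)$ Let $h$ be positive and harmonic in the sector $0<\arg z<\alpha$, where
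$\alpha\leq2\pi$. If $h$ is bounded near $0$ and tends to $0$ at all other
finite boundary points, then
\begin{equation}\label{form}
h(re^{i\theta})=c\,r^{\pi/\alpha}\sin(\pi\theta/\alpha)
\quad\text{with some } c>0.
\end{equation}
Indeed, a power map reduces this to the case $\alpha=\pi$. After reflection
and removal of the singularity at $0$ we have
$h(re^{i\theta})=\sum_{n\geq1}b_nr^n\sin n\theta$ in the whole plane. As
$|\sin n\theta|\leq n\sin\theta$ on $[0,\pi]$, the formula for the Fourier
coefficients gives $|b_n|r^n\leq nb_1r$ for all $r$. So $b_n=0$ for $n\geq2$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}
By Picard's theorem $A\cup B$ contains at least one ray. We call the
components of $\C\setminus(A\cup B)$ {\em basic sectors}. Let
$M(r)=\max_{|z|=r}|f(z)|$, and for large $r$ put
\[
u_r(z)=\frac{\log|f(rz)|}{\log M(r)},\qquad
v_r(z)=\frac{\log|f(rz)-1|}{\log M(r)}.
\]
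A sequence $r_k\to\infty$ will be called {\em admissible} if
$\log M(tr_k)=O(\log M(r_k))$ for each fixed $t>1$. Passing from $f$ to $1-f$
interchanges $A$ with $B$ and the limits of $u_r$ with those of $v_r$, so we
will treat only one of any two symmetric cases. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{le1}
Every admissible sequence has a subsequence $(r_k)$ such that $u_{r_k}\to u$
in $\C\setminus A$ and $v_{r_k}\to v$ in $\C\setminus B$, locally uniformly,
with harmonic functions $u$ and~$v$. The functions $u^+$ and $v^+$ are
restrictions of one continuous function $w$ on $\C\setminus\{0\}$, and
\begin{equation}\label{max}
\max_{|z|=t}w(z)=\lim_{k\to\infty}\frac{\log M(tr_k)}{\log M(r_k)},
\quad t>0.
\end{equation}
Each basic sector is of one of the following three types:
\[
\text{type }\infty\colon\ u=v>0;\qquad
\text{type }0\colon\ u<0=v;\qquad
\text{type }1\colon\ v<0=u.
\]
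\end{lemma}

\begin{proof}
The functions $u_{r_k}$ are locally uniformly bounded above. By the definition
of $A$, they are harmonic for large $k$ on any given relatively compact open
subset of $\C\setminus A$. By Jensen's formula their means over the unit
circle are bounded below, so no subsequence tends to $-\infty$ uniformly on an
arc of this circle. Applying $(a)$ in each component of $\C\setminus A$ we
obtain $u$, and in the same way we obtain~$v$.

The largest of the numbers $|f|$, $|f-1|$, $1$ is at most twice the second
largest. So the two largest of the numbers $u_r$, $v_r$, $0$ differ by at most
$\log2/\log M(r)$. In particular $u_r^+-v_r^+\to0$ uniformly. Since
$A\cap B=\{0\}$, the functions $u_{r_k}^+$ converge locally uniformly in all
of $\C\setminus\{0\}$. This gives $w$ and~\eqref{max}.

We also see that at each point of a basic sector $D$ the maximum of $u,v,0$ is
attained at least twice. Thus $uv(u-v)=0$ in $D$, and one of the three
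real-analytic factors vanishes identically. Accordingly we have $u=v\geq0$, or
$u\leq0=v$, or $v\leq0=u$ throughout~$D$. By the maximum principle, $D$ is of
one of the three types unless $u=v=0$ in~$D$.

Suppose that $u=v=0$ in $D$. Let $L$ be a boundary ray of $D$, say
$L\subset A$, and let $D'$ be the basic sector on its other side. Then $v$ is
harmonic in $G=(D\cup L\cup D')\setminus\{0\}$, so $v=0$ in $G$, and
$u_{r_k}^+\to0$ locally uniformly in~$G$. Take a closed disk in $G$ with
center $z_0\in D$ whose boundary circle meets~$D'$. If $u<0$ in $D'$, then the
means of $u_{r_k}$ over this circle have a negative upper limit. This is
impossible, as they are at least $u_{r_k}(z_0)$, which tends to~$0$. Hence
$u=v=0$ in $D'$ as well. Going around the origin we obtain $w\equiv0$,
contrary to \eqref{max} with $t=1$.
\end{proof}

\begin{lemma}\label{le2}
Every sequence tending to $\infty$ is admissible.
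\end{lemma}

\begin{proof}
Let $\delta$ be the smallest opening of a basic sector. We first show that
every function $w$ obtained from Lemma~\ref{le1} satisfies
\begin{equation}\label{half}
w(z)\leq2^{\pi/\delta}w(z/2),\quad z\neq0.
\end{equation}
Let $\Omega$ be a component of $\{w>0\}$. In $\Omega$ the function $w$ is
locally equal to $u$ or $v$, hence harmonic, and it is bounded near $0$
by~\eqref{max}. If $\Omega$ meets a basic sector, then it contains this
sector. If $\Omega$ meets a ray $L$ of $A\cup B$, say of $A$, then it contains
the adjacent basic sectors, and thus also $L\setminus\{0\}$, by the minimum
principle for~$v$. So $\Omega$ is either a sector of opening at least
$\delta$, to which $(c)$ applies, or the punctured plane. In the latter case
the singularity at $0$ is removable and $w$ is constant by Liouville's
theorem. In both cases \eqref{half} follows.

Now put $a_n=\log M(2^n)$ and fix $Q>\max\{2^\rho,2^{\pi/\delta}\}$. We
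consider only $n$ so large that $a_n>0$, and call $n$ {\em good} if
\[
a_{n+j}\leq Q^ja_n\quad\text{for all } j\geq0.
\]
Since $Q^{-n}a_n\to0$, every tail of this sequence has a largest term, so
there are infinitely many good~$n$. The corresponding radii $2^n$ form an
admissible sequence. By Lemma~\ref{le1} and \eqref{half}, each of its
subsequences has a further subsequence along which
$\lim a_{n-1}/a_n\geq2^{-\pi/\delta}>1/Q$. Hence $a_n\leq Qa_{n-1}$ for all
sufficiently large good~$n$. But for such $n$ the number $n-1$ is good too.
By downward induction, all large $n$ are good.

For large $r$, with $2^n\leq r<2^{n+1}$, we conclude that
\[
\log M(2^jr)\leq a_{n+j+1}\leq Q^{j+1}\log M(r),\quad j\geq0. \qedhere
\]
\end{proof}

\begin{lemma}\label{le3}
The type of a basic sector does not depend on the sequence $(r_k)$. The types
on the two sides of a ray of $A$ are either $0$ and $0$, or $1$ and~$\infty$.
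For a ray of $B$ they are either $1$ and $1$, or $0$ and~$\infty$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a point of a basic sector. If this sector has type $a$ for the
sequence $(r_k)$, then $f(r_k\zeta)\to a$. So by Lemmas~\ref{le1}
and~\ref{le2}, the set of limit points of $f(r\zeta)$ on the Riemann sphere as
$r\to\infty$ is contained in $\{0,1,\infty\}$. This set is connected, so it is
a single point. This proves the first statement.

Let $L$ be a ray of $A$. Choose zeros $z_k\to\infty$ of $f$ with
$z_k/|z_k|\to\zeta\in L$, and apply Lemma~\ref{le1} to $r_k=|z_k|$. We have
$v_{r_k}(z_k/r_k)=0$, and $v_{r_k}\to v$ uniformly near $\zeta$ because
$\zeta\notin B$. Thus $v(\zeta)=0$. Being harmonic, $v$ either vanishes near
$\zeta$ or takes both signs in every neighborhood of~$\zeta$. In the first
case both sides of $L$ have type~$0$. In the second case one side has type $1$
and the other has type~$\infty$. The statement about $B$ is symmetric.
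\end{proof}

We can now define the sectors $S_j$. By \eqref{max} there is a basic sector of
type~$\infty$, and by Lemma~\ref{le3} no ray has this type on both sides. Take
the basic sectors of type $\infty$ as the even sectors, and the sectors
between consecutive ones as the odd sectors. Then $(iii)$ holds. No ray
separates the types $0$ and $1$, so all basic sectors in a given odd sector
have the same type. If this type is $0$, then Lemma~\ref{le3} shows that the
two boundary rays belong to $B$, while the rays of $A\cup B$ inside belong
to~$A$. For type $1$ the roles of $A$ and $B$ are reversed. This proves $(ii)$
and~$(iv)$.

It remains to find the openings. Let $\zeta$ be a point of modulus $1$ in a
basic sector. All limit points of $u_r(\zeta)$ as $r\to\infty$ are positive if
the type is $\infty$, and negative if the type is~$0$. Hence there is
$c=c(\zeta)>0$ such that, for large~$r$,
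\begin{align}
c\log M(r)\leq\log|f(r\zeta)|&\leq\log M(r)
&&\text{for type }\infty,\label{big}\\
\log|f(r\zeta)|&\leq-c\log M(r)
&&\text{for type }0.\label{small}
\end{align}

Suppose that $\zeta$ lies in an even sector, of opening $\alpha$. Every limit
$w$ vanishes in the odd sectors and thus on their boundary rays. So $(c)$
gives $u(2\zeta)=2^{\pi/\alpha}u(\zeta)>0$ for every limit~$u$. Therefore the
numbers $h_n=\log|f(2^n\zeta)|$ satisfy $h_{n+1}/h_n\to2^{\pi/\alpha}$, and
hence $h_n^{1/n}\to2^{\pi/\alpha}$. By \eqref{big} and the monotonicity of
$M$,
\begin{equation}\label{order}
\lim_{r\to\infty}\frac{\log\log M(r)}{\log r}=\frac{\pi}{\alpha}.
\end{equation}
Thus every even sector has opening $\pi/\rho$. As there is also an odd sector,
this opening is less than $2\pi$, so $\rho>1/2$.

Next let $S$ be an odd sector, say of type $0$, and let $\beta$ be its
opening. Suppose that $\beta>\pi/\rho$. After a rotation, $S\cup\{0\}$
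contains a closed sector $T=\{z\colon|\arg z|\leq\pi/(2\gamma)\}$ with
$\gamma<\rho$ whose boundary rays are not in~$A$. For $N>0$ consider
\[
g_N(z)=f(z)\exp(Nz^\gamma),\quad z\in T.
\]
By \eqref{small} and \eqref{order}, $g_N$ is bounded on every ray in $T$ which
is not in~$A$. Finitely many such rays cut $T$ into sectors of opening less
than $\pi/\rho$, so $g_N$ is bounded in $T$ by~$(b)$. Now $(b)$ applies to $T$
itself. Since $|g_N|=|f|$ on $\partial T$, it gives
\[
|f(x)|\leq\exp(-Nx^\gamma)\sup_{\partial T}|f|,\quad x>0,
\]
where the supremum is finite by~\eqref{small}. Letting $N\to\infty$ we obtain
$f\equiv0$, a contradiction. So $\beta\leq\pi/\rho$, which proves~$(i)$.
Together with $(iii)$ this yields $\omega=\pi/\rho$.

Finally, suppose that $S$ does not meet $A\cup B$. Rotate the plane so that
$S$ is given by $-\beta<\arg z<0$, and take any limit~$u$. It is harmonic
across both boundary rays of $S$, since they belong to~$B$. In the even sector
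$0<\arg z<\pi/\rho$ we have $u(re^{i\theta})=cr^\rho\sin\rho\theta$ by
\eqref{form}, and this formula persists in $S$ by analytic continuation. As
$u$ changes sign across the ray $\arg z=-\beta$, we have $\sin\rho\beta=0$.
Since $0<\beta\leq\pi/\rho$, it follows that $\beta=\pi/\rho$. This is $(v)$,
and Theorem~\ref{thm1} is proved.

\medskip
\noindent
{\em Remark.} Every limit $w$ has turned out to be homogeneous of
degree~$\rho$. So \eqref{max} and Lemma~\ref{le2} also show that $\log M(r)$
is regularly varying: for each $t>0$ we have
$\log M(tr)/\log M(r)\to t^\rho$ as $r\to\infty$.

\end{document}
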